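\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\rm\bf C}}
\newcommand{\RR}{{\rm\bf R}}
\newcommand{\ZZ}{{\rm\bf Z}}
\newcommand{\lieb}{{\mathfrak b}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liel}{{\mathfrak l}}
\newcommand{\liem}{{\mathfrak m}}
\newcommand{\lien}{{\mathfrak n}}
\newcommand{\lieq}{{\mathfrak q}}
\newcommand{\liet}{{\mathfrak t}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\liesl}{{\mathfrak{sl}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Kfl}{K_{\rm fl}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

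\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Linear Independence of Algebraic Characters\\ via the Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Januszewski's theorem that algebraic characters determine the composition factors of $(\lieg,K)$-modules of finite length. The existing proof rests on Harish-Chandra's regularity theorem and on Osborne's conjecture. Ours uses the Euler number of the flag variety, its finitely many $K$-orbits, and an index computation for $\liesl_2$. The group need not be linear. As an application we consider discretely decomposable modules.
\end{abstract}

\section*{Introduction}

Harish-Chandra proved that a representation of finite length of a real reductive group $G$ is determined, up to semi-simplification, by its distribution character \cite{hc54}, and that this distribution is a locally integrable function \cite{hc65}. Following Kostant's interpretation of Weyl's formula, Januszewski \cite{jan} replaced the distribution by a cohomological invariant. For a parabolic subalgebra $\lieq=\liel+\lieu$, the {\em algebraic character} $c_\lieq(X)$ of a $(\lieg,K)$-module $X$ is the Euler characteristic of $H^\bullet(\lieu;X)$, divided by that of the trivial module.

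The formal properties of $c_\lieq$ come directly from standard homological algebra. The deep result of the theory, on which its branching theorem also depends, is {\em linear independence} \cite[Theorem 3.5]{jan}: if the conjugates of the Levi subgroups of constructible parabolics $\lieq_1,\dots,\lieq_r$ cover a dense subset of $G$, then $c_{\lieq_1},\dots,c_{\lieq_r}$ determine the composition factors of every module of finite length. The purpose of this paper is a simpler proof of this theorem (Theorem \ref{thm:main} below).

The proof in \cite{jan}, repeated in \cite{jan2}, compares $c_\lieq$ with the distribution character. It uses the two theorems of Harish-Chandra just mentioned, Osborne's conjecture as proved by Hecht and Schmid \cite{hs}, and Vogan's $\theta$-stable analogue \cite[Theorem 8.1]{vogan2}. The proof of Osborne's conjecture in turn requires the Langlands classification, coherent continuation and estimates for tempered characters.

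We use none of these results. The standard complexes of the nilradicals $\lien$ of all Borel subalgebras fit together to a complex on the flag variety. Its terms are $\Omega^p\otimes X$, so its Euler characteristic is $|W|\cdot[X]$, where $W$ is the Weyl group. Its homology sheaves are equivariant $\cD$-modules, and the class of such a module is determined by its fibres. Hence the Euler characteristics of the $H^\bullet(\lien;X)$, for {\em all} $\lien$, determine $[X]$. An elementary argument in rank one then shows that one $\lien$ for each Cartan subgroup is enough. The main external input is the description of simple equivariant $\cD$-modules that comes from Kashiwara's lemma. No equivalence between modules and sheaves is invoked, and singular infinitesimal characters need no separate treatment.

As an example take $G={\rm SL}_2(\RR)$. The flag variety is the projective line, and the orbits are two points and their complement. The two points are the Borel subalgebras containing the compact Cartan subalgebra; their Euler characteristics differ by a unit, and vanish on irreducible principal series. The open orbit belongs to the split Cartan subalgebra; its Euler characteristic vanishes on the difference of the two limits of discrete series. So both Cartan subalgebras are needed, but only one Borel subalgebra for each.

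The tools have a history. The sheaves are those of Beilinson and Bernstein \cite{bb}. The Koszul complex, together with the Hodge numbers of the flag variety, is used in \cite[Ch.~2, \S6]{milbook} to compute the cohomology of $\cD_\lambda$. The $K$-theoretic principle that localization followed by global sections is multiplication by $|W|$ is discussed in \cite[\S1.3]{bzn}. Triangularity of fibres is familiar from Kazhdan--Lusztig theory \cite{vogan3}, and reduction to a simple root is a standard device (cf.\ \cite{vogan2}). The closest work is that of Huang, Mili\v ci\'c and Sun \cite{hms}, who study these Euler characteristics by localization and obtain their symmetry under change of positive roots for a {\em compact} Cartan subgroup. What we add is the wall crossing argument for arbitrary Cartan subgroups, and the combination of these ideas into a proof of linear independence.

The paper is organized as follows. After recalling the known facts we need, we work on the flag variety in section 1 and change the Borel subalgebra in section 2. The theorem is proved in section 3. Section 4 is a supplement on discretely decomposable modules, where we prove a corrected variant of the branching theorem \cite[Theorem 5.1]{jan}.

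\section*{Notation and terminology}

\subsection*{Reductive pairs}

Let $G$ be a real reductive group in Harish-Chandra's class, not necessarily linear, with Cartan involution $\theta$, maximal compact subgroup $K$ and complexified Lie algebra $\lieg$. In particular $\Ad(G)\subseteq\Int(\lieg)$. We write $\Kfl(\lieg,K)$ for the Grothendieck group of $(\lieg,K)$-modules of finite length. It is free on the classes of the irreducibles.

A parabolic subalgebra $\lieq=\liel+\lieu$ is {\em germane} if its Levi factor $\liel$ is $\theta$-stable and defined over $\RR$. Its Levi subgroup $L$ consists of the elements of $G$ normalizing $\lieq$ and $\liel$, and is again in Harish-Chandra's class.

A {\em Cartan pair} $(\lieh,T)$ consists of a $\theta$-stable Cartan subalgebra $\lieh$ defined over $\RR$ and its centralizer $T$ in $K$. We put $\liet=\lieh\cap\liek$. An irreducible $(\lieh,T)$-module $\mu$ is finite-dimensional, and $\lieh$ acts on it by a linear form, its {\em weight}. Each root space $\lieg_\alpha$ is a one-dimensional $(\lieh,T)$-module. We write $[\alpha]$ for its class and $\mu+\alpha$ for $\mu\otimes\lieg_\alpha$. A root is {\em imaginary} if $\theta\alpha=\alpha$, {\em real} if $\theta\alpha=-\alpha$, and {\em complex} otherwise. A {\em nilradical for $\lieh$} is the nilpotent radical of a Borel subalgebra containing $\lieh$.

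\subsection*{Lie algebra cohomology}

We say that a germane $\lieq$ {\em preserves finite length} if the $H^q(\lieu;X)$ are $(\liel,L\cap K)$-modules of finite length whenever $X$ has finite length. This is the condition under which
$$
H_\lieu(X):=\sum_q(-1)^q[H^q(\lieu;X)],\qquad W_\lieq:=\sum_q(-1)^q[\textstyle\bigwedge^q\lieu^*],
$$
$$
c_\lieq(X):=H_\lieu(X)/W_\lieq\;\in\;\Kfl(\liel,L\cap K)[W_\lieq^{-1}]
$$
are defined for $X\in\Kfl(\lieg,K)$. Thus $c_\lieq(X)=0$ means that a power of $W_\lieq$ annihilates $H_\lieu(X)$.

Real and $\theta$-stable parabolics preserve finite length (\cite[Proposition 2.24]{hs}, \cite[Corollary 5.140, Theorem 7.56]{kv}). The {\em constructible} parabolics of \cite{jan} arise by iterating these two cases, so they do too, by the Hochschild--Serre spectral sequence. This serves only to define their characters.

\begin{proposition}[{Casselman--Osborne, \cite[Theorem 7.56]{kv}}]\label{prop:co}
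Let $\liel+\lieu$ be any parabolic subalgebra of $\lieg$. If $X$ is annihilated by an ideal of finite codimension in $Z(\lieg)$, then $H^q(\lieu;X)$ is annihilated by such an ideal in $Z(\liel)$. If $\liel$ is a Cartan subalgebra and $X$ has generalized infinitesimal character $\lambda$, then the weights of $H^q(\lieu;X)$ lie in $W\lambda-\rho(\lieu)$.
\end{proposition}

\subsection*{Harish-Chandra sheaves}

Let $\cB$ be the variety of Borel subalgebras $\lieb_x$ of $\lieg$, of dimension $d$, and let $\lien^\circ\subseteq\lieb^\circ\subseteq\cO\otimes\lieg$ be the bundles with fibres $\lien_x=[\lieb_x,\lieb_x]$ and $\lieb_x$. The action of $\lieg$ by vector fields makes $\cO\otimes U(\lieg)$ a sheaf of algebras, and we set
$$
\cD:=(\cO\otimes U(\lieg))\,/\,\lien^\circ(\cO\otimes U(\lieg)).
$$
This is a sheaf of noetherian algebras, flat over $\cO$, with fibre $U(\lieg)/\lien_xU(\lieg)$ at $x$. The bundle $\lieb^\circ/\lien^\circ$ is trivial, and the symmetric algebra $S$ of its space of global sections is central in $\cD$. The map $Z(\lieg)\to\cD$ factors through the Harish-Chandra homomorphism $Z(\lieg)\to S$, which is finite. See \cite[Ch.~2]{milbook}.

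The complexification $K_\CC$ acts on $\cB$. A {\em Harish-Chandra sheaf} is a coherent $K_\CC$-equivariant $\cD$-module, annihilated by an ideal of finite codimension in $S$, on which the two actions of $\liek$ agree. Such a sheaf is a finite extension of Harish-Chandra sheaves for the usual twisted differential operators $\cD_\lambda$, the quotients of $\cD$ by the maximal ideals of $S$.

We call $x\in\cB$ {\em standard} if $\lien_x$ is a nilradical for some Cartan pair $(\lieh,T)$. Then $T$, and $\lieh\cong\lieb_x/\lien_x$ through $S$, act on the derived fibres $\Tor_j^\cO(\CC_x,\cM)$.

\begin{theorem}[Matsuki \cite{matsuki}, Beilinson--Bernstein \cite{bb}]\label{thm:sheaves}\
\begin{itemize}
\item[(a)] $K_\CC$ has finitely many orbits on $\cB$, and each contains a standard point.
\item[(b)] A Harish-Chandra sheaf $\cM$ has finite length. The $H^q(\cB,\cM)$ are $(\lieg,K)$-modules of finite length, and the derived fibres at a standard point are finite-dimensional $(\lieh,T)$-modules.
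\item[(c)] If $\cM$ is simple, its support is the closure of one orbit $Q$. At a standard point $x\in Q$ the derived fibres vanish except in degree $\codim Q$, where the fibre is an irreducible $(\lieh,T)$-module. The orbit and this module determine $\cM$ up to isomorphism.
\end{itemize}
\end{theorem}

Accounts are in \cite[\S\S5--6]{mil93} and \cite[Ch.~3--4]{milbook}, and in \cite[Appendix B]{hmsw} for groups in Harish-Chandra's class. Part (b) holds because (a) forces holonomicity, and because the cohomology is finitely generated and $Z(\lieg)$-finite. Part (c) comes from Kashiwara's lemma, which identifies $\cM$ near $Q$ with a homogeneous connection on $Q$.

\section{Euler characteristics on the flag variety}

Let $K_{\rm HC}$ be the Grothendieck group of Harish-Chandra sheaves. By Theorem \ref{thm:sheaves}(b) we have homomorphisms
\begin{align*}
\Gamma&:K_{\rm HC}\to\Kfl(\lieg,K),&[\cM]&\mapsto\sum_q(-1)^q[H^q(\cB,\cM)],\\
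\Phi_x&:K_{\rm HC}\to\Kfl(\lieh,T),&[\cM]&\mapsto\sum_j(-1)^j[\Tor^\cO_j(\CC_x,\cM)],
\end{align*}
the second one for each standard point $x$.

For a $\lieg$-module $X$ consider the complex of $\cO$-modules
$$
C_p(X):=\textstyle\bigwedge^p\lien^\circ\otimes_\CC X,\qquad 0\le p\le d,
$$
whose fibre at $x$ is the standard complex for $H_\bullet(\lien_x;X)$. The differential is built from the bracket and the action on $X$, so it commutes with the diagonal action of $\lieg$. For a $(\lieg,K)$-module it also commutes with the diagonal action of $K_\CC$. By the Poincar\'e--Birkhoff--Witt theorem, $C_\bullet(U(\lieg))$ is the Koszul resolution of $\cD$, and its terms are flat right $U(\lieg)$-modules. The homology sheaves of $C_\bullet(X)$ are therefore the $\cD$-modules
$$
\cH_p(X)=\Tor_p^{U(\lieg)}(\cD,X),
$$
and $\lieg\subseteq\cD$ acts on them by the diagonal action.

\begin{lemma}
If $X$ is a $(\lieg,K)$-module of finite length, the $\cH_p(X)$ are Harish-Chandra sheaves.
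\end{lemma}

\begin{proof}
Equivariance, and the agreement of the two actions of $\liek$, are visible on $C_\bullet(X)$. Since $U(\lieg)$ is noetherian, $X$ has a $K$-equivariant resolution $P_\bullet$ by $\lieg$-modules $U(\lieg)\otimes_\CC V_p$, with finite-dimensional $K$-modules $V_p$. So $\cH_p(X)$ is the homology of a complex with terms $\cD\otimes_\CC V_p$, and is coherent. The annihilator of $X$ in $Z(\lieg)$ annihilates $\cH_p(X)$, and it generates an ideal of finite codimension in $S$.
\end{proof}

The long exact sequence of $\Tor$ now gives a homomorphism
$$
\Delta:\Kfl(\lieg,K)\to K_{\rm HC},\qquad[X]\mapsto\sum_p(-1)^p[\cH_p(X)].
$$

\begin{proposition}\label{prop:koszul}
Let $X$ be of finite length. Then
\begin{equation}\label{eq:global}
\Gamma\Delta(X)=|W|\cdot[X].
\end{equation}
For every standard point $x$ the spaces $H^q(\lien_x;X)$ are finite-dimensional, and
\begin{equation}\label{eq:local}
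\Phi_x\Delta(X)=(-1)^d\,[\textstyle\bigwedge^d\lien_x]\cdot H_{\lien_x}(X).
\end{equation}
\end{proposition}

\begin{proof}
The hypercohomology of $C_\bullet(X)$ is the abutment of two spectral sequences of $(\lieg,K)$-modules. One starts from the $H^q(\cB,\cH_p(X))$ and has Euler characteristic $\Gamma\Delta(X)$. Since $\lien^\circ$ is the cotangent bundle of $\cB$, the other starts from
$$
H^q(\cB,C_p(X))=H^q(\cB,\Omega^p)\otimes_\CC X.
$$
The space $H^q(\cB,\Omega^p)$ is a Hodge component of $H^{p+q}(\cB,\CC)$, so the connected group $\Int(\lieg)$ acts trivially on it. Hence
$$
\Gamma\Delta(X)=\sum_{p,q}(-1)^{p+q}\dim H^q(\cB,\Omega^p)\cdot[X].
$$
The coefficient is the Euler number of $\cB$, which is $|W|$ by the Bruhat decomposition.

With $P_\bullet$ as above, $\cD\otimes_{U(\lieg)}P_\bullet$ is an equivariant complex of $\cO$-flat $\cD$-modules. Its fibre $P_\bullet/\lien_xP_\bullet$ computes $H_\bullet(\lien_x;X)$. This gives a spectral sequence of $(\lieh,T)$-modules
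$$
\Tor_j^\cO(\CC_x,\cH_p(X))\;\Longrightarrow\;H_{j+p}(\lien_x;X),
$$
whose initial terms are finite-dimensional. The remaining assertions follow from the duality $H_p(\lien_x;X)\cong H^{d-p}(\lien_x;X)\otimes\bigwedge^d\lien_x$.
\end{proof}

\begin{corollary}\label{cor:all}
If $X\in\Kfl(\lieg,K)$ satisfies $H_\lien(X)=0$ for every nilradical $\lien$ of every Cartan pair, then $X=0$.
\end{corollary}

\begin{proof}
Suppose that $\Delta(X)\neq0$, and write $\Delta(X)=\sum_i m_i[\cM_i]$ with pairwise non-isomorphic simple $\cM_i$ and $m_i\ne0$. Among the orbits attached to the $\cM_i$ choose one, $Q$, of maximal dimension, and choose a standard point $x\in Q$. The $\cM_i$ attached to other orbits vanish near $x$. By Theorem \ref{thm:sheaves}(c), those attached to $Q$ contribute non-zero multiples of pairwise distinct irreducibles to $\Phi_x\Delta(X)$. So $\Phi_x\Delta(X)\neq0$, contradicting \eqref{eq:local}.

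Therefore $\Delta(X)=0$. By \eqref{eq:global} we get $|W|\cdot X=0$, and $\Kfl(\lieg,K)$ is torsion free.
\end{proof}

\section{Change of Borel subalgebra}

Fix a Cartan pair $(\lieh,T)$, a nilradical $\lien$ for $\lieh$, and a simple root $\alpha$ of $\lien$. Choose an $\liesl_2$-triple $E\in\lieg_\alpha$, $F\in\lieg_{-\alpha}$, $h_\alpha\in\lieh$. Let $\lieu$ be the sum of the other root spaces in $\lien$, and put
$$
\lien'=\lieu+\CC F,\qquad\liem=\lieh+\CC E+\CC F.
$$
Then $\lien=\lieu+\CC E$ and $\lien'$ are adjacent nilradicals, and $\liem+\lieu$ is a parabolic subalgebra, in general not germane.

\begin{proposition}\label{prop:wall}
If $\alpha$ is not real, then for every $X$ of finite length
$$
H_{\lien'}(X)=-[\alpha]\cdot H_\lien(X).
$$
\end{proposition}

\begin{proof}
Each $Y^q:=H^q(\lieu;X)$ is an $(\liem,T)$-module. The Hochschild--Serre spectral sequence for the ideal $\lieu\subseteq\lien$ reduces to exact sequences
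$$
0\to\coker(E|Y^{q-1})\otimes\lieg_{-\alpha}\to H^q(\lien;X)\to\ker(E|Y^q)\to0,
$$
and likewise for $F$ and $\lien'$. By Proposition \ref{prop:koszul}, $E$ and $F$ thus have finite-dimensional kernel and cokernel on $Y=Y^q$. It suffices to prove, for each such $Y$, that
\begin{equation}\label{eq:rankone}
[\ker F]-[\alpha][\coker F]\;=\;-[\alpha]\cdot\bigl([\ker E]-[-\alpha][\coker E]\bigr).
\end{equation}

For an irreducible $(\lieh,T)$-module $\mu$, let $Y_\mu$ be the sum of the finite-dimensional $(\lieh,T)$-submodules of $Y$ all of whose composition factors are $\mu$. We claim:
\begin{itemize}
\item[$(*)$] $Y=\bigoplus_\mu Y_\mu$, and on each $Y_\mu$ the operator $FE$ satisfies a non-zero polynomial equation.
\end{itemize}

Suppose that $\alpha$ is imaginary. Then $h_\alpha\in\liet$ acts semisimply on $Y$. Now $\lieh$ is spanned by $h_\alpha$ and the center of $\liem$, and $FE$ is a polynomial in $h_\alpha$ and the Casimir element of $[\liem,\liem]$. By Proposition \ref{prop:co}, $\lieh$ and $FE$ generate a finite-dimensional algebra of operators on each eigenspace of $h_\alpha$. They commute with $T$, so $(*)$ follows.

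Suppose that $\alpha$ is complex. One of $\pm\theta\alpha$ is a root of $\lieu$. The proposition is symmetric in $\lien$ and $\lien'$, so we may assume that $\theta\alpha$ is. The element $E+\theta E\in\liek$ shifts $\liet$-weights by $\alpha|_\liet\ne0$. It is therefore nilpotent on $\bigwedge\lieu^*$ and on every finite-dimensional $\liek$-submodule of $X$, hence locally nilpotent on $Y$. As $\theta E\in\lieu$ acts trivially on $Y$, the operator $E$ is locally nilpotent on $Y$. So $Y$ is the union of the finite-dimensional $(\lieh,T)$-modules $\ker E^m$, which gives the decomposition in $(*)$. Each non-zero vector of $Y_\mu$ is carried by some $E^k$ to a non-zero vector of $Y_{\mu+k\alpha}\cap\ker E$. Since $\ker E$ has finitely many weights, $k$ is bounded in terms of $\mu$. Hence $Y_\mu$ lies in one $\ker E^m$ and is finite-dimensional. This proves $(*)$.

By $(*)$ and Fitting's lemma, $Y_\mu$ is the direct sum of a subspace on which $FE$ is invertible and a subspace on which it is nilpotent. The latter is finite-dimensional because $\ker FE$ is. So $FE$ has index $0$ on $Y_\mu$, where the index is $\dim\ker-\dim\coker$. Consequently the maps
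$$
E:Y_\mu\to Y_{\mu+\alpha}\qquad\text{and}\qquad F:Y_{\mu+\alpha}\to Y_\mu
$$
have opposite indices. Divided by $\dim\mu$, the index of $F$ is the coefficient of $\mu+\alpha$ on the left of \eqref{eq:rankone}, and the index of $E$ is the coefficient of $\mu$ in the bracket on the right. This proves \eqref{eq:rankone}.
\end{proof}

\begin{corollary}\label{cor:one}
Let $X\in\Kfl(\lieg,K)$. If $H_\lien(X)=0$ for one nilradical $\lien$ for $\lieh$, then the same holds for all of them.
\end{corollary}

\begin{proof}
Any two nilradicals are joined by a chain of adjacent ones, so it is enough to pass from $\lien$ to $\lien'$. If $\alpha$ is not real, apply Proposition \ref{prop:wall}. If $\alpha$ is real, we may take $E$ real and $F=-\theta E$. Then $\exp\frac\pi2(E+\theta E)\in K$ normalizes $(\lieh,T)$ and induces the reflection in $\alpha$. It carries $\lien$ to $\lien'$, and $H_\lien(X)$ to $H_{\lien'}(X)$.
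\end{proof}

\section{Modules of finite length}

\begin{theorem}\label{thm:main}
Let $\lieq_1,\dots,\lieq_r$ be germane parabolic subalgebras preserving finite length, for instance constructible ones. Assume that the $G$-conjugates of their Levi subgroups $L_1,\dots,L_r$ cover a dense subset of $G$. If $V$ and $V'$ are $(\lieg,K)$-modules of finite length with
$$
c_{\lieq_i}(V)=c_{\lieq_i}(V')\qquad(1\le i\le r),
$$
then $V$ and $V'$ have isomorphic semi-simplifications.
\end{theorem}

\begin{proof}
Put $X=[V]-[V']$ and let $(\lieh,T)$ be a Cartan pair. By Corollaries \ref{cor:all} and \ref{cor:one} it suffices to find one nilradical $\lien$ for $\lieh$ with $H_\lien(X)=0$. We are free to conjugate $(\lieh,T)$ by $K$.

Let $\lieh_0$ be the real form of $\lieh$. The conjugates of the regular elements of $\exp\lieh_0$ form a non-empty open subset of $G$. So one of them, say $y$, lies in some $L_i$. Write $\lieq_i=\lieq=\liel+\lieu$ and $L_i=L$. The semisimple element $\Ad(y)$ belongs to the connected Levi subgroup of $\Int(\lieg)$ corresponding to $\liel$, and hence to a maximal torus of that subgroup. Therefore $y$ centralizes a Cartan subalgebra of $\lieg$ contained in $\liel$. As $y$ is regular, this subalgebra is the whole centralizer of $y$ in $\lieg$, which is a $G$-conjugate of $\lieh$. Conjugation in $L$ makes it $\theta$-stable, and $G$-conjugate $\theta$-stable Cartan subalgebras are $K$-conjugate. We may thus assume that $\lieh\subseteq\liel$. Then $T\subseteq L$, since $T$ preserves every root space.

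Choose a nilradical $\lien_1\subseteq\liel$ for $\lieh$, and put $\lien=\lien_1+\lieu$. Proposition \ref{prop:koszul}, applied to $L$, shows that $H_{\lien_1}$ is defined on $\Kfl(\liel,L\cap K)$. The Hochschild--Serre spectral sequence gives $H_\lien=H_{\lien_1}\circ H_\lieu$. For a finite-dimensional $(\liel,L\cap K)$-module $M$, the filtration by the subspaces $\lien_1^jM$ gives
$$
H_{\lien_1}(M\otimes Z)=[M|_{\lieh,T}]\cdot H_{\lien_1}(Z).
$$
By hypothesis $W_\lieq^m\cdot H_\lieu(X)=0$ for some $m$. Applying $H_{\lien_1}$ we obtain
$$
\prod_{\lieg_\alpha\subseteq\lieu}(1-[-\alpha])^m\cdot H_\lien(X)=0\qquad\text{in }\Kfl(\lieh,T).
$$
Multiplication by $[-\alpha]$ permutes the irreducibles and has no finite orbit, so it fixes no non-zero finite linear combination of them. Each factor $1-[-\alpha]$ is therefore injective, and $H_\lien(X)=0$.
\end{proof}

\section{Discretely decomposable modules}

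In \cite{jan} linear independence is applied to branching problems by means of a description of the kernels of the localization maps. Under the regularity condition stated below, a descent on the norm of weights can replace that description. This condition differs from the one in \cite{jan}, as we explain at the end.

Here $(\lieg,K)$ is the pair to which one restricts. Fix germane Borel subalgebras $\lieh_i+\lien_i$, $1\le i\le s$, with Cartan pairs $(\lieh_i,T_i)$, satisfying the covering hypothesis of Theorem \ref{thm:main}. Real parts of weights refer to the real form of $\lieh_i$ on which the roots are real and the invariant form $\langle\cdot,\cdot\rangle$ is positive definite. For each $i$ fix $\lambda_i\in\lieh_i^*$ and a finite set $A_i$ of one-dimensional $(\lieh_i,T_i)$-modules with non-zero real weights. We use the same letter for such a module and its weight.

Let $X$ be a union of modules of finite length, with finite multiplicities. Only finitely many irreducibles share an infinitesimal character, so $X$ is the direct sum of primary components $X_\chi$ of finite length. By Proposition \ref{prop:co} the $H_{\lien_i}(X_\chi)$ have disjoint supports. Their sum $H_{\lien_i}(X)$ is an integer valued function on the irreducible $(\lieh_i,T_i)$-modules.

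In a branching problem, $A_i$ is the set of constituents of the nilpotent radical $\lieu_i\supseteq\lien_i$ of a parabolic in the larger algebra. By Hochschild--Serre, the restriction of $H_{\lieu_i}(X)$ is $H_{\lien_i}(X)\cdot\sum_p(-1)^p[\bigwedge^p(\lieu_i/\lien_i)^*]$. So the restricted characters of $X$ and $X'$ agree precisely when a power of
$$
D_i:=\prod_{\alpha\in A_i}(1-[-\alpha])
$$
annihilates $H_{\lien_i}(X)-H_{\lien_i}(X')$.

Fix $b\ge0$. For $\alpha\in A_i$ let $N_\alpha$ be the integer part of $b$ times the number of roots of $\lien_i$ not orthogonal to $\alpha$. We impose two conditions on $X$, for all $i$.
\begin{itemize}
\item[(B)] There is a constant $c$ such that an irreducible of weight $\nu$ has multiplicity at most $c+c\prod_\beta|\langle\nu,\beta\rangle|^b$ in $H^\bullet(\lien_i;X)$, where $\beta$ runs through the roots of $\lien_i$.
\item[(S)] If $\lambda\in\lieh_i^*$ represents the infinitesimal character of a composition factor of $X$, then for all $\alpha\in A_i$
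$$
2\,|\re\langle\lambda-\lambda_i,\alpha\rangle|\;\ge\;\langle\alpha,\alpha\rangle+\sum_{\gamma\in A_i}(N_\gamma+1)\,|\langle\alpha,\gamma\rangle|.
$$
\end{itemize}

\begin{theorem}\label{thm:branching}
Let $X$ and $X'$ satisfy {\rm(B)} and {\rm(S)}. If for each $i$ a power of $D_i$ annihilates $H_{\lien_i}(X)-H_{\lien_i}(X')$, then every irreducible has the same multiplicity in $X$ and in $X'$.
\end{theorem}

\begin{proof}
Fix $i$ and put $z=H_{\lien_i}(X)-H_{\lien_i}(X')$. Suppose that $(1-[-\alpha])^mPz=0$, where $P$ is a product of the other factors of $D_i$. Then $k\mapsto(Pz)(\mu+k\alpha)$ is a polynomial for every $\mu$, and by (B) its degree is at most $N_\alpha$. So $m$ may be replaced by $N_\alpha+1$. Doing this for one $\alpha$ after the other, and multiplying by a unit, we get for any choice of signs $\epsilon_\alpha$
\begin{equation}\label{eq:recurrence}
\prod_{\alpha\in A_i}(1-[\epsilon_\alpha\alpha])^{N_\alpha+1}\cdot z=0.
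\end{equation}

Suppose that $z(\mu)\ne0$. Let $\nu$ be the weight of $\mu$, and put $\xi=\re(\nu+\rho(\lien_i)-\lambda_i)$. By Proposition \ref{prop:co}, condition (S) applies to $\nu+\rho(\lien_i)$. Take $\epsilon_\alpha$ to be the sign of $\langle\xi,\alpha\rangle$ and evaluate \eqref{eq:recurrence} at $\mu$. We find that $z(\mu-\eta)\neq0$ for some $\eta=\sum k_\alpha\epsilon_\alpha\alpha$, with integers $0\le k_\alpha\le N_\alpha+1$ that are not all zero. By (S),
$$
|\eta|^2\;\le\;\sum_\alpha k_\alpha\sum_\gamma(N_\gamma+1)|\langle\alpha,\gamma\rangle|\;\le\;2\langle\xi,\eta\rangle-\sum_\alpha k_\alpha|\alpha|^2.
$$
Hence $|\xi-\eta|^2\le|\xi|^2-\min_\alpha|\alpha|^2$. This step can be repeated indefinitely, which is absurd. So $z=0$ for each $i$, and Theorem \ref{thm:main} applies to $X_\chi$ and $X'_\chi$ for every $\chi$.
\end{proof}

Condition (S) differs from condition (S') of \cite[Theorem 5.1]{jan} in three ways. It takes real parts, it takes absolute values of the $\langle\alpha,\gamma\rangle$, and it bounds the exponents separately where (S') bounds them jointly. We do not claim the theorem with the smaller constants of (S').

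Some correction is necessary, since with the complex modulus in (S') that theorem fails. Let both groups be ${\rm SL}_2(\RR)$, with positive root $\alpha$, and let $X$ be the direct sum of the spherical principal series with parameters $(k+\sqrt{-1})\alpha$, $k\in\ZZ$. Then $X$ satisfies (S') with $b=0$ and $\lambda_0=0$. Its cohomology for a $\theta$-stable Borel subalgebra vanishes, and its cohomology for a real one is invariant under the shift by $\alpha$. So $X$ has the same algebraic characters as the zero module. This does not affect Theorem \ref{thm:main}.

\end{document}
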